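# The Arlot–Blanchard–Roquain resampling theorem by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arlot, Blanchard and Roquain bound the error of a high-dimensional empirical mean by a resampled expectation plus a dimension-free remainder. We give a self-contained proof that quotes no concentration inequality. For bounded symmetric data, a telescoping sum and a three-line lemma replace both the comparison of expectations and McDiarmid's inequality. For Gaussian data, one integration by parts replaces the Cirel'son–Ibragimov–Sudakov theorem. The original proof in the bounded case uses an inequality that is false by a factor √2. We nevertheless prove the theorem with all of its stated constants.

## 1. Introduction

### The theorem

Let $Y^1,\dots,Y^n$, $n\ge2$, be i.i.d. vectors in $\mathbb R^K$ with mean $\mu$, and put $X_i=Y^i-\mu$. Let $\phi:\mathbb R^K\to\mathbb R$ be subadditive and positively homogeneous, with $|\phi|\le\|\cdot\|_p$ for some $p\in[1,\infty]$. Then $\phi$ is convex and 1-Lipschitz for $\|\cdot\|_p$. It need not be even or nonnegative.

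Let $W\in\mathbb R^n$ be an exchangeable, square-integrable weight vector, independent of the data, whose coordinates are not almost surely all equal. A bar denotes an average over the $n$ indices. Put $V_i=W_i-\bar W$, so that $\sum_iV_i=0$ and $\mathbb EV_i=0$. The error and its observable resampled counterpart are

$$Z=\phi(\bar X),\qquad R=\mathbb E_W\,\phi\Big(\frac1n\sum_iV_iY^i\Big)=\mathbb E_W\,\phi\Big(\frac1n\sum_iV_iX_i\Big).$$

Define

$$A=\mathbb E|V_1|,\qquad B=\mathbb E\Big(\frac1n\sum_iV_i^2\Big)^{1/2},\qquad C=\Big(\frac n{n-1}\mathbb EV_1^2\Big)^{1/2}.$$

Call $W$ *two-valued* if $|W_i-x_0|=a$ almost surely for all $i$, with constants $x_0\in\mathbb R$ and $a>0$. In that case put

$$d=a+|\bar W-x_0|,\qquad D=\mathbb Ed,\qquad \kappa=A/D.$$

Since $|V_i|\le d$, we have $\kappa\le1$. Write $\bar\Phi=1-\Phi$ for the standard normal tail.

**Theorem** ([1, Theorem 2.1]). *Let $\alpha\in(0,1)$. Each inequality below holds with probability at least $1-\alpha$.*

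**(a)** *If the data are Gaussian, with vector of coordinate standard deviations $\sigma\ne0$, then for either choice of sign,*

$$\pm\Big(Z-\frac RB\Big)<\|\sigma\|_p\,\bar\Phi^{-1}(\alpha/2)\Big[\frac1{\sqrt n}+\frac C{nB}\Big].$$

**(b)** *If $X_1$ is symmetric and $\|X_1\|_p\le M$ almost surely, with $M>0$, then*

$$Z<\frac RA+\frac{2M}{\sqrt n}\sqrt{\log(1/\alpha)}.$$

**(c)** *If, in addition to the hypotheses of (b), $W$ is two-valued, then*

$$Z>\frac RD-\frac M{\sqrt n}\sqrt{1+\kappa^2}\,\sqrt{2\log(1/\alpha)}.$$

We exclude $\sigma=0$ only because both sides of the strict inequality (a) then vanish.

### Previous work

The proof in [1], which builds on Fromont [6], compares $\mathbb EZ$ with $\mathbb ER$ and then invokes two concentration theorems. For (a) it uses the theorem of Cirel'son, Ibragimov and Sudakov [4], classically proved by stochastic calculus. For (b) and (c) it uses McDiarmid's inequality [9], through Proposition 2.6 of [1].

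That proposition is false as printed. It asserts that

$$\mathbb P\Big(Z\ge\mathbb EZ+M\sqrt{\log(1/\alpha)/n}\Big)\le\alpha.$$

Take $K=M=1$, $\phi(x)=x$, fair signs as data, and $\alpha=e^{-n}$. The assertion becomes $2^{-n}\le e^{-n}$. With the missing $\sqrt2$ restored, the argument gives neither (b) nor (c).

I know of no other proof of the theorem. Maillard and Saumard [8] recently proved Bernstein-type bounds for $R$, with remainders depending on $\mathbb ER$, by showing that $R$ is self-bounding. Zinovev [10] sharpened the separate quantile method of [1].

### What is new

Write the remainders in (b) and (c) as $M\sqrt{2v\log(1/\alpha)/n}$. The values of $v$ compare as follows.

| | (b) | (c) |
|---|---|---|
| Stated in [1] | $2$ | $1+\kappa^2$ |
| Argument of [1], corrected | $4$ | $(1+\kappa)^2$ |
| Section 2 | $2$ | $1+\kappa$ |
| Section 4 | | $1+\kappa^2$ |

The simplification is in Sections 2 and 3. They start from first principles and already give more than the corrected original argument. The main new observation is that $Z-R/A$ is bounded *pointwise* by a sum that can be integrated by parts on the discrete cube.

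Section 4 is a longer version of the same computation, done two coordinates at a time. It is needed only to reach the stated constant in (c). To my knowledge, these are the first valid proofs of (b) and (c) as stated.

The underlying techniques are known. Lemma 1 is a one-sided variant of Chatterjee's use of Stein's method [3]. The Gaussian covariance identity was applied to concentration by Bobkov, Götze and Houdré [2]; see also [7]. For tail comparisons through Stein's equation, see [5]. The Jensen step in the proof of (b) and the two moment identities in the proof of (a) come from [1]. Everything used is proved below.

## 2. Bounded symmetric data

Let $\varepsilon$ be uniform on $\{\pm1\}^n$. For a function $F$ on the cube, set

$$\partial_jF=\tfrac12\big(F|_{\varepsilon_j=1}-F|_{\varepsilon_j=-1}\big).$$

**Lemma 1.** *Suppose $F\le\sum_j\varepsilon_jw_j$, where each function $w_j$ does not depend on $\varepsilon_j$ and $|w_j|\le1$. If $|\partial_jF|\le v$ for all $j$, then*

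$$\mathbb P(F\ge s)\le e^{-s^2/(2nv)}\qquad(s>0).$$

*Proof.* For $\lambda\ge0$, let $\mathbb E_\lambda$ denote expectation under the law proportional to $e^{\lambda F}$. Under this law, the mean of $\varepsilon_j$ given the other signs is $\tanh(\lambda\partial_jF)$. Hence

$$\frac d{d\lambda}\log\mathbb Ee^{\lambda F}=\mathbb E_\lambda F\le\sum_j\mathbb E_\lambda\big[w_j\tanh(\lambda\partial_jF)\big]\le nv\lambda.$$

Integrate, and apply Markov's inequality to $e^{\lambda F}$ with $\lambda=s/(nv)$. ∎

By symmetry we may write $X_i=\varepsilon_ix_i$, with $\varepsilon$ independent of $(x_i)$ and $\|x_i\|_p\le M$. Condition on $(x_i)$ and define

$$\psi(y)=\frac1M\,\phi\Big(\sum_iy_ix_i\Big),\qquad r(\varepsilon)=\mathbb E_W\psi(V\varepsilon),$$

where products of vectors are taken coordinatewise. Then $Z=\frac Mn\psi(\varepsilon)$ and $R=\frac Mn r(\varepsilon)$. The function $\psi$ is convex, positively homogeneous and 1-Lipschitz in each coordinate. In particular,

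$$|\partial_j\psi|\le1,\qquad|\partial_jr|\le A.$$

Reversing $\varepsilon_j$ decreases any function $h$ by $2\varepsilon_j\partial_jh$, and $\partial_jh$ does not depend on $\varepsilon_j$. Given $y\in[0,\infty)^n$ and $\xi\in\{\pm1\}^n$, reverse the coordinates with $\xi_j=-1$ one at a time. This gives

$$\psi(y\varepsilon)-\psi(\xi y\varepsilon)=\sum_j\varepsilon_jw_j,\qquad |w_j|\le(1-\xi_j)y_j,\tag{1}$$

with $w_j$ not depending on $\varepsilon_j$.

**Proof of (b).** Let $|V|=(|V_j|)_j$. By Jensen's inequality and (1),

$$A\psi(\varepsilon)-r(\varepsilon)\le\mathbb E_W\big[\psi(|V|\varepsilon)-\psi(V\varepsilon)\big]=\sum_j\varepsilon_jw_j,$$

where $|w_j|\le\mathbb E(|V_j|-V_j)=A$. So Lemma 1 applies to $F=\psi-r/A$ with $v=2$. Taking $s=2\sqrt{n\log(1/\alpha)}$ gives (b). ∎

**Proof of (c) with $\kappa$ in place of $\kappa^2$.** Since $|V_j|\le d$, there are random signs $\xi$ with $\mathbb E[\xi\mid W]=V/d$. By Jensen's inequality and (1),

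$$r(\varepsilon)-D\psi(\varepsilon)\le\mathbb E_{W,\xi}\big[d\,(\psi(\xi\varepsilon)-\psi(\varepsilon))\big]=\sum_j\varepsilon_jw_j,$$

where $|w_j|\le\mathbb E(d-V_j)=D$. So Lemma 1 applies to $F=r/D-\psi$ with $v=1+\kappa$. ∎

The proof of (b) uses only $\mathbb EV_j=0$ and $\mathbb E|V_j|=A$, so it does not need exchangeability.

## 3. Gaussian data

The next lemma is the bound of [4], with a calculus proof.

**Lemma 2.** *Let $F$ be a 1-Lipschitz function of a standard Gaussian vector $\zeta$, with $\mathbb EF=0$. Then $\mathbb P(F\ge s)\le2\bar\Phi(s)$ for $s>0$.*

*Proof.* Let $\zeta'$ be an independent copy of $\zeta$, and put $\zeta_\omega=\zeta\cos\omega+\zeta'\sin\omega$. The derivative $\dot\zeta_\omega$ is standard Gaussian and independent of $\zeta_\omega$, and $\zeta=\zeta_\omega\cos\omega-\dot\zeta_\omega\sin\omega$. For Lipschitz $g$, integration by parts in $\dot\zeta_\omega$ gives

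$$\begin{aligned}\mathbb E[Fg]&=-\int_0^{\pi/2}\mathbb E\big[\langle\nabla F(\zeta_\omega),\dot\zeta_\omega\rangle\, g(\zeta)\big]\,d\omega\\&=\int_0^{\pi/2}\sin\omega\;\mathbb E\langle\nabla F(\zeta_\omega),\nabla g(\zeta)\rangle\,d\omega\;\le\;\mathbb E|\nabla g|.\end{aligned}$$

Let $N$ be standard normal, with density $\rho$. The function

$$H(x)=\Phi(x)/\rho(x)=\int_0^\infty e^{xy-y^2/2}\,dy$$

is increasing and convex, and $H'=1+xH$. Take $g=H(\min(F,s))$. Then $|\nabla g|\le(1+FH(F))\mathbf 1_{F<s}$ almost everywhere. The terms $FH(F)\mathbf 1_{F<s}$ cancel, leaving $sH(s)\mathbb P(F\ge s)\le\mathbb P(F<s)$. Therefore

$$\mathbb P(F\ge s)\le\frac{\rho(s)}{\rho(s)+s\Phi(s)}=\bar\Phi(s)\,\frac{\mathbb E[N\mid N>s]}{\mathbb E(N+s)_+}.$$

The last denominator is at least $(s+\mathbb E|N|)/2$, by restriction to $N>0$. The numerator is at most $s+\mathbb E|N|$, because the law of $N-s$ given $N>s$ is that of $|N|$ reweighted by the decreasing function $e^{-sy}$. ∎

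**Proof of (a).** Given $W$, the Gaussian vector $\frac1n\sum_iV_iX_i$ has the law of $(\frac1n\sum_iV_i^2)^{1/2}\bar X$. Hence $F=Z-R/B$ has mean zero.

Write $X_i=\Gamma\zeta_i$, with independent standard Gaussian vectors $\zeta_i$. The rows of $\Gamma$ have Euclidean norms $\sigma_k$, so $\|\Gamma z\|_p\le\|\sigma\|_p|z|$. Exchangeability and $\sum_iV_i=0$ give $\mathbb EV_iV_j=C^2(\delta_{ij}-1/n)$, and hence

$$\mathbb E\Big|\sum_iV_iz_i\Big|^2=C^2\sum_i|z_i-\bar z|^2.$$

Shifting each $\zeta_i$ by $z_i$ therefore changes $F$ by at most

$$\|\sigma\|_p\Big[|\bar z|+\frac C{nB}\Big(\sum_i|z_i-\bar z|^2\Big)^{1/2}\Big]\le L\Big(\sum_i|z_i|^2\Big)^{1/2},\qquad L=\|\sigma\|_p\sqrt{\frac1n+\frac{C^2}{n^2B^2}}.$$

Here we used Cauchy–Schwarz and $\sum_i|z_i|^2=n|\bar z|^2+\sum_i|z_i-\bar z|^2$. Lemma 2, applied to $\pm F/L$, proves (a) with the smaller remainder $L\,\bar\Phi^{-1}(\alpha/2)$. ∎

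## 4. The stated constant in (c)

To improve $1+\kappa$ to $1+\kappa^2$, we choose the signs $\xi$ of Section 2 in pairs and telescope one pair at a time. We keep the notation of that section.

### Choice of signs

Let $k\le n/2$ be the number of occurrences of the rarer sign $\tau$ among the $W_i-x_0$, taking $\tau=1$ if the counts are equal. The vector $V/d$ has $k$ entries equal to $\tau$, and its other entries equal $-\tau k/(n-k)$. From now on, reweight the law of $W$ by the density $d/D$. The new law is exchangeable, and under it

$$r(\varepsilon)/D=\mathbb E_W\psi\big((V/d)\varepsilon\big),\qquad\mathbb E[2k]=\mathbb E\|V/d\|_1=n\kappa.$$

Group the coordinates into $m=\lfloor n/2\rfloor$ pairs, leaving coordinate $n$ single if $n$ is odd. Given $(k,\tau)$, start from independent fair signs $\xi_j$ and *tie* $k$ uniformly chosen pairs. Tying a pair means replacing its second sign by the opposite of its first. Each pair is tied with overall probability

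$$\theta=n\kappa/(2m)\le1.$$

For odd $n$, make one adjustment. The event that the first pair is tied and $\xi_n=\tau$ has probability $\theta/2$. On that event, use an independent coin to decide whether to untie the first pair. Choose the coin so that this pair ends up tied with overall probability $\theta'=\min(\theta,1/2)$. This is possible because $\theta'\ge\theta/2$.

In all cases, $\xi$ has at least $k$ entries equal to $\tau$, and $\mathbb E[\xi\mid k,\tau]=0$. Mark $k$ such entries and apply an independent uniform permutation $\pi$. Given $k$, $\tau$ and the new marked positions, the mean of $\pi\xi$ equals $\tau$ at those positions, is constant elsewhere, and has sum zero. This conditional mean thus has the law of $V/d$. By Jensen's inequality,

$$r(\varepsilon)/D\le\mathbb E_\pi\mathbb E_\xi\,\psi\big((\pi\xi)\varepsilon\big).$$

By convexity of the exponential, it is enough to bound the moment generating function for each fixed $\pi$. After relabelling, take $\pi$ to be the identity and put

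$$G(\varepsilon)=\mathbb E_\xi\psi(\xi\varepsilon),\qquad F=G-\psi.$$

As in Lemma 1, part (c) follows once we show

$$\mathbb E_\lambda F\le n(1+\kappa^2)\lambda\qquad(\lambda\ge0).\tag{2}$$

Write $F$ as a telescoping sum by applying the signs $\xi$ first to the single coordinate, if there is one, and then to each pair in turn. Put $t=\tanh\lambda$ and $T(s)=\tanh(\lambda s)$. The function $T$ is increasing and concave on $[0,\infty)$, so $T(s)\le ts$ for $s\ge1$.

### The contribution of one pair

Call the signs of the pair $\varepsilon_1,\varepsilon_2$, and condition on all the other $\varepsilon_j$. We show that a pair tied with probability $\theta$ contributes to $\mathbb E_\lambda F$ at most

$$t\,(2+2\theta^2+t^2/2),\qquad\text{and also at most}\quad t\,(2+\theta^2+t^2)\ \text{ if }\theta\le\tfrac12.\tag{3}$$

With its other arguments fixed, $\psi$ has the form

$$h=h_0+h_1\varepsilon_1+h_2\varepsilon_2+h_{12}\varepsilon_1\varepsilon_2,\qquad|h_1|,|h_2|\le1-|h_{12}|,$$

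where the bounds come from the Lipschitz property. Let $I$ indicate that the pair is tied. Given $I$ and the signs $\xi_j$ outside the pair, averaging over $(\xi_1,\xi_2)$ turns $h$ into $h_0-Ih_{12}\varepsilon_1\varepsilon_2$. This has two consequences.

First, the pair's term in the telescoping sum is the $\xi$-average of

$$-h_1\varepsilon_1-h_2\varepsilon_2-(1+I)h_{12}\varepsilon_1\varepsilon_2.\tag{4}$$

Second, $G$ is a constant plus a multiple of $\varepsilon_1\varepsilon_2$, with coefficient at most $\theta$ in absolute value. So for some $b\in[0,1]$, the coefficients of $F$ on the pair satisfy

$$|F_1|,|F_2|\le b,\qquad|F_{12}|\le c:=1+\theta-b.$$

Under the law proportional to $e^{\lambda F}$, summing out $\varepsilon_2$ shows that the conditional mean of $\varepsilon_1$ is

$$\tanh\Big(\lambda F_1+\operatorname{artanh}\big[\tanh(\lambda F_2)\tanh(\lambda F_{12})\big]\Big).$$

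The analogous formulas hold for $\varepsilon_2$ and $\varepsilon_1\varepsilon_2$, since each of the three signs is the product of the other two. By convexity, $\operatorname{artanh}(ty)\le t\operatorname{artanh}y$ for $0\le y<1$. So the means of $\varepsilon_1,\varepsilon_2,\varepsilon_1\varepsilon_2$ are bounded in absolute value by $u,u,u'$ respectively, where

$$u=T(b+tc)\le t(1+\theta t),\qquad u'=T(c+tb)\le t(1+\theta).$$

The mean of (4) is therefore at most $\max\{2u,(1+I)u'\}$. Averaging over $I$ gives at most

$$\max\big\{2u,\ (1+\theta)u',\ 2(1-\theta)u+2\theta u'\big\}.$$

The first two entries satisfy (3) by the bounds on $u$ and $u'$. By concavity, the third is at most $2T(\ell)$, where

$$\ell=(1-\theta)(b+tc)+\theta(c+tb).$$

This is affine in $b$, with slope $(1-t)(1-2\theta)$. If $\theta\le1/2$, its maximum is at $b=1$ and is at most $1+\theta t$. If $\theta>1/2$, its maximum is at $b=0$ and equals

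$$1+\theta^2+\theta(1-\theta)t^2-(1-\theta)(1-t)(1-\theta t)\le1+\theta^2+t^2/4.$$

This proves (3).

### Summation

We claim that

$$\mathbb E_\lambda F\le nt\,(1+\kappa^2+t^2/3).\tag{5}$$

For even $n$ we have $\theta=\kappa$, and (5) follows by summing the first bound in (3).

Let $n$ be odd. Without the adjustment, $G$ would not depend on $\varepsilon_n$. The adjustment changes $\xi$ with probability $(\theta-\theta')/2$, so $|\partial_nG|\le\theta-\theta'$. As in Lemma 1, the single coordinate's term $-\varepsilon_n\partial_n\psi$ then contributes at most $t(1+\theta-\theta')$.

Apply the second bound in (3), with $\theta'$, to the first pair. Together, these three coordinates contribute at most

$$t\,(3+\theta-\theta'+\theta'^2+t^2)\le t\,(3+\theta^2+t^2).$$

Adding the other $m-1$ pairs gives at most $t\,(n+(n-2)\theta^2+nt^2/3)$. Since $\theta=n\kappa/(n-1)$, we have $(n-2)\theta^2\le n\kappa^2$, which proves (5).

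Finally, $t+t^3/3\le\operatorname{artanh}t=\lambda$, so (5) implies (2). This completes the proof of the theorem. ∎

## 5. Remark on the quantile theorem

For completeness, here is a condensed proof of the other principal result of [1], Theorem 3.2. The idea is theirs; see also [10].

Assume that $X_1$ is symmetric and that $\phi\ge0$ is subadditive and positively homogeneous. Put $\tilde\phi(x)=\max(\phi(x),\phi(-x))$, fix $\alpha_0,\delta\in(0,1)$, and let $\xi$ be a vector of independent fair signs. Let $q$ be the upper $\alpha_0(1-\delta)$-quantile, given the data, of $U=\phi(\frac1n\sum_i(\xi_i-\bar\xi)X_i)$. Let $\gamma\ge0$ satisfy $\mathbb P(|\bar\xi|>\gamma)\le\alpha_0\delta$, as the constant $\gamma_1(\alpha_0\delta)$ of [1] does. Then, for every statistic $f\ge0$,

$$\mathbb P(Z>q+\gamma f)\le\alpha_0+\mathbb P\big(\tilde\phi(\bar X)>f\big).$$

Indeed, on the event $E=\{Z>q+\gamma\tilde\phi(\bar X)\}$, the inequalities

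$$\phi\Big(\frac1n\sum_i\xi_iX_i\Big)\le U+|\bar\xi|\,\tilde\phi(\bar X)<Z$$

hold for at least a fraction $1-\alpha_0$ of the sign vectors. In any finite list, at most a fraction $\alpha_0$ of the entries can strictly exceed a fraction $1-\alpha_0$ of the list, as one sees from the smallest such entry. Sign symmetry therefore gives $\mathbb P(E)\le\alpha_0$, and the claim follows.
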